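\documentclass[12pt,reqno]{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\s{\sigma}
\def\ve{\varepsilon}
\def\m{^{-1}}
\def\ov{\overline}
\def\bG{\mathbf G}
\def\fg{\mathfrak g}
\def\fm{\mathfrak m}
\def\F{\mathbb F}
\def\sgn{\mathrm{sgn}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\Aut{\mathrm{Aut}}
\def\Mlt{\mathrm{Mlt}}

\begin{document}

\title{On primitive Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Moufang loop, primitive loop, Frattini subloop, Chein loop, octonions, group with triality, Moufang module, simple Moufang loop}

\subjclass{20N05}

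\begin{abstract}
We study how a Moufang loop can act on a minimal abelian normal subloop. We prove that every finite Moufang loop $Q$ has a nilpotent normal subloop $F$, contained in all maximal subloops, such that $Q/F$ embeds into a direct product of Chein loops and of octonion loops over the rings $\F_q[\ve]$, $\ve^2=0$. For infinite loops we attach a Lie algebra with triality to every module of characteristic other than $2$ and $3$. It follows that a nonassociative simple Moufang loop of any cardinality embeds into a Paige loop as soon as it has a nontrivial irreducible module of such a characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Three families of Moufang loops are easy to write down: groups, Chein doubles of groups, and loops of invertible octonions. Other examples have been found one family at a time, and it has not been clear whether further basic families remain undiscovered. Dr\'apal and Vojt\v echovsk\'y \cite{DV} single out the shortage of constructions as an obstacle to a structure theory, and they address it for extensions of abelian groups by cyclic groups.

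In this paper we show that the three families account for all finite Moufang loops up to a nilpotent subloop of nongenerators. The main results are Theorem \ref{Th:Primitive} (primitive Moufang loops with an abelian normal subloop come from the three families, in the finite case and in a wide infinite case), Theorem \ref{Th:Structure} (a structure theorem for all finite Moufang loops), and Theorem \ref{Th:Simple} (simple Moufang loops with a suitable module are octonionic).

\subsection{A brief overview of earlier structural results}

Glauberman \cite{Glauberman} and Doro \cite{Doro} translated Moufang loops into groups with triality. Using this translation and the classification of finite simple groups, Liebeck \cite{Liebeck} proved that the nonassociative finite simple Moufang loops are those of Paige \cite{Paige}. Hall \cite{HallLF} extended this to locally finite loops. It is not known whether every nonassociative simple Moufang loop comes from octonions.

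Grishkov and Zavarnitsine \cite[Theorem B]{GZSylow} described a finite Moufang loop modulo its largest normal subloop with associative composition factors. That subloop can be the whole loop, as happens for all solvable loops and all Chein loops \cite{Chein}.

Modules for Moufang loops were considered by Loginov \cite{Loginov} and by Dharwadker and Smith \cite{DS}. Extensions of abelian groups by cyclic groups appear in \cite{Rajah,GZAbC,DV}. In \cite{GZMult}, Grishkov and Zavarnitsine built extensions from alternative algebras and from tensor cubes of two-dimensional modules, and they proposed a list of the minimal extensions of finite simple Moufang loops. The corresponding linear problem is solved: the irreducible modules of Malcev algebras were determined by Carlsson \cite{Carlsson} and, in any dimension, by Elduque and Shestakov \cite{ES}.

\subsection{A summary of the results}

For a group $H$, the \emph{Chein loop} $M(H,2)=H\cup Hu$ extends $H$ by the rules
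\begin{displaymath}
g\cdot hu=(hg)u,\qquad gu\cdot h=(gh\m)u,\qquad gu\cdot hu=h\m g.
\end{displaymath}
Let $R$ be a field $K$ or the ring $K[\ve]$ with $\ve^2=0$, and let $\mathbb O(R)$ be the split octonion algebra over $R$. We put
\begin{displaymath}
P(R)=\mathbb O(R)^\times/R^\times.
\end{displaymath}
When $K$ is algebraically closed, $P(K)$ is the Paige loop over $K$.

\begin{definition}
A loop is \emph{classical} if it embeds into $M(H,2)$ for a group $H$, or into $P(K[\ve])$ for a field $K$. A loop is \emph{primitive} if it has a maximal subloop that contains no nontrivial normal subloop.
\end{definition}

All groups are classical. Let $Q$ be a primitive Moufang loop with a nontrivial normal subloop $X$ that induces an abelian congruence in the sense of \cite{FM}. We prove in Theorem \ref{Th:Primitive} that $Q$ is classical in each of the following cases:
\begin{enumerate}
\item[(i)] $Q$ is finite,
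\item[(ii)] $Q$ has no quotient of order $2$, and $X$ has no elements of order $2$ or $3$.
\end{enumerate}
Case (i) leads to Theorem \ref{Th:Structure}: every finite Moufang loop has a nilpotent normal subloop inside its Frattini subloop whose quotient embeds into a direct product of finite classical loops. The proof of case (ii) leads to Theorem \ref{Th:Simple}: a nonassociative simple Moufang loop embeds into a Paige loop if it has a noncentral minimal abelian extension whose kernel has no elements of order $2$ or $3$.

In Section \ref{Sc:Background} we reduce the problem to irreducible modules of groups with triality. Section \ref{Sc:Orbits} shows that permutation actions with short orbits lead to groups and Chein loops. Section \ref{Sc:Finite} treats finite groups in all positive characteristics. In Section \ref{Sc:Lie} we show that certain operators $g-g\m$ on an arbitrary module generate a Lie algebra with triality. This makes the theory of Malcev algebras available for abstract Moufang loops, and we apply it in Section \ref{Sc:Infinite}.

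\medskip

We close with the limits of these results. They depend on the classification of finite simple groups through Liebeck's theorem. They give no information about nilpotent loops. Infinite-dimensional modules are not handled in characteristics $2$ and $3$, nor when the loop has a quotient of order $2$. We do not prove that every simple Moufang loop has a nontrivial module, so the classification of infinite simple Moufang loops remains open.

\section{Background}\label{Sc:Background}

\subsection{Squares}

Let $T_c(x)=cxc\m$. We use two facts from \cite[Section 2]{DV}. In a Moufang loop,
\begin{equation}\label{Eq:Cube}
xc^{-3}\cdot c^3y=T_c\m(T_c(x)T_c(y)),
\end{equation}
and every inner mapping $\varphi$ preserves powers and has a companion $c$, so that $\varphi(xy)=\varphi(x)c\m\cdot c\varphi(y)$.

\begin{lemma}\label{Lm:Squares}
A Moufang loop with no quotient of order $2$ is generated by its squares.
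\end{lemma}
\begin{proof}
Let $A$ be the subloop generated by all squares. It is invariant under every $T_c$, since $T_c(x)=(cx)^2x\m c^{-2}$. For $x,y\in A$ and any $c$, we then get $xc\m\cdot cy=(xc^2)c^{-3}\cdot c^3(c^{-2}y)\in A$ from \eqref{Eq:Cube}. Hence $\varphi\m(A)$ is a subloop containing all squares whenever $\varphi$ is an inner mapping, and $A$ is normal. The quotient has exponent at most $2$, so it is an elementary abelian $2$-group.
\end{proof}

\subsection{Groups with triality}

Following Hall \cite{HallMem}, a \emph{triality group} is a group $\Gamma$ with a generating conjugacy class of involutions, called \emph{lines}, and a homomorphism $\pi:\Gamma\to S_3$ mapping the lines onto the transpositions, such that $\s\tau$ has order $3$ whenever $\s$, $\tau$ are lines with $\pi(\s)\ne\pi(\tau)$. We call $\pi(\s)$ the \emph{type} of $\s$. The kernel of $\pi$ is always denoted by $G$.

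Two lines $\s_1$, $\s_2$ of different types determine the \emph{point} $(\s_1,\s_2,\s_3)$, where $\s_3=\s_1\s_2\s_1$. They generate a \emph{point group} $S\cong S_3$, and we write $\rho=\s_1\s_2$. Once a point is fixed, the following facts are standard, cf.~\cite{Doro,GZTri,HallMem,NV}.

\begin{enumerate}
\item[(T1)] The lines of the type of $\s_3$ form a Moufang loop $Q(\Gamma)$ with identity $\s_3$. The product $x\circ y$ is the third line of the point determined by $x^{\s_1}$ and $y^{\s_2}$, and $y^x=x\circ y\m\circ x$. If each type is identified with $Q(\Gamma)$, then $\Gamma$ acts on the lines by polynomial maps of the loop, and $G$ induces $\Mlt(Q(\Gamma))$. Every Moufang loop $Q$ is $Q(\Gamma)$ for some $\Gamma$ with $Z(\Gamma)=1$, and this $\Gamma$ is finite if $Q$ is finite.
\item[(T2)] For $x\in Q(\Gamma)$ let $m_3=x\s_3$, and let $m_1$, $m_2$ be its conjugates by $\rho^{\pm1}$, suitably numbered. The $m_i$ commute, $m_1m_2m_3=1$, and each has the order that $x$ has in the loop. The line $\s_i$ inverts $m_i$ and sends $m_j$ to $m_k\m$, where $\{i,j,k\}=\{1,2,3\}$. The $j$th power of $x$ in the loop is $m_3^j\s_3$. The group $\Theta_x=\langle m_1,m_2,m_3\rangle$ induces $\langle L_x,R_x\rangle$.
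\item[(T3)] If a subloop $B$ is generated by a set $Y$, then $\Gamma_B=\langle S,Y\rangle=\langle\Theta_y:y\in Y\rangle S$ is a triality group with $Q(\Gamma_B)=B$.
\item[(T4)] If $N\le G$ is normal in $\Gamma$, then $Q(N)=\{\s_3^n:n\in N\}$ is the kernel of $Q(\Gamma)\to Q(\Gamma/N)$. It is trivial if and only if $N\le Z(\Gamma)$. Every normal subloop $X$ equals $Q(N(X))$, where $N(X)$ is the normal closure of $\{x\s_3:x\in X\}$.
\end{enumerate}
By (T2), $m_3$ is central only if $m_3=1$. A \emph{morphism} of triality groups is a homomorphism that maps points to points. It induces a homomorphism of loops.

The classical loops arise from two examples. For $n\in\{3,4\}$, let $(h;i,j)\in H\wr S_n$ be the product of the transposition $(i\,j)$ with the element of $H^n$ that has $h$ in position $i$, $h\m$ in position $j$ and $1$ elsewhere. These \emph{transpositions} generate a triality group, with $\pi$ induced by $S_n\to S_3$. All points are conjugate in $H\wr S_n$. The rule $(g;i,j)^{(h;j,k)}=(gh;i,k)$ shows that the loop is $H$ for $n=3$ and $M(H,2)$ for $n=4$, with $h=(h;1,2)$ and $hu=(h;4,3)$, cf.~\cite{HallWr}.

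For an algebraically closed field $K$, let $\bG=\mathrm{PGO}_8^+(K)\rtimes S_3$ be the adjoint group of type $D_4$ extended by its graph automorphisms, and let $\fg$ be its Lie algebra. Then $\fg\rtimes\bG$ is the same group over $K[\ve]$. By the principle of triality \cite[\S35]{KMRT}, it acts faithfully on the $3$-net of $P(K[\ve])$, and the conjugates of the involutions of $S_3$ act as Bol reflections, cf.~\cite{NV}. These conjugates are therefore the lines of a triality group whose loop lies in $P(K[\ve])$. All points inside $\bG$ are conjugate in $\bG$. We denote the simple roots by $\alpha_1,\dots,\alpha_4$, with $\alpha_2$ at the central node, and the highest root by $\alpha_0$.

\subsection{Triality modules}

For a line $\s$ let $f_\s=1-\s$. For every point we have
\begin{equation}\label{Eq:Alt}
a_S:=\sum_{s\in S}\sgn(s)s=f_{\s_1}f_{\s_2}f_{\s_1}-f_{\s_1}=(1-\s_1-\s_2)f_{\s_3}.
\end{equation}
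A $\Gamma$-module $V$ is a \emph{triality module} if it is annihilated by $a_S$ for every point group $S$. Equivalently, the conjugates of the lines in $V\rtimes\Gamma$ generate a triality group. We denote its loop by $Q(V\rtimes\Gamma)$. Every abelian section of $G$ by normal subgroups of $\Gamma$ is a triality module.

We call $V$ \emph{faithful} if $G$ acts faithfully on it. If $G=1$ then $Q(V\rtimes\Gamma)$ is an abelian group.

\begin{lemma}\label{Lm:Abelian}
Suppose that $Z(\Gamma)=1$ and that $X\unlhd Q(\Gamma)$ induces an abelian congruence. Then $N(X)$ is abelian.
\end{lemma}
\begin{proof}
The blocks of an abelian congruence are affine spaces on which polynomial maps are affine, and the linear part of such a map depends only on the blocks of its parameters \cite{FM}. For $x\in X$, the element $x\s_3$ acts on each type by a polynomial map that becomes the identity when $x$ is replaced by the identity element. So $x\s_3$ and its conjugates act as translations on every block. Translations commute, and $\Gamma$ is faithful on lines.
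\end{proof}

\begin{lemma}\label{Lm:Split}
Suppose that $Z(\Gamma)=1$ and that $B$ is a maximal subloop of $Q(\Gamma)$ containing no nontrivial normal subloop. Let $1\ne V\le G$ be abelian and normal in $\Gamma$. Then $\Gamma=V\rtimes\Gamma_B$, and $V$ is a faithful irreducible triality module for $\Gamma_B$.
\end{lemma}
\begin{proof}
If $1\ne W\le V$ is normal in $\Gamma$, then $Q(W)\not\le B$, so $\Gamma=W\Gamma_B$ by (T3). The centralizer $C$ of $V$ in $G\cap\Gamma_B$ is thus normal in $\Gamma$, and $Q(C)\le B$. Hence $C=1$. In particular $V\cap\Gamma_B=1$, which gives $V=W$.
\end{proof}

We may always extend scalars. An irreducible $\mathbb Z\Gamma$-module $V$ is a vector space over a prime field $k$. For a field $K\supseteq k$, the cyclic module $K\otimes_kV$ has an irreducible quotient $W$. Then $V$ embeds into $W$, and $W$ is a sum of copies of $V$. So $W$ is a faithful triality module if $V$ is, and $Q(V\rtimes\Gamma)\le Q(W\rtimes\Gamma)$.

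\section{Actions with short orbits}\label{Sc:Orbits}

It is known that a point group has only short orbits on the components of a triality group, cf.~\cite{Doro,NagyValsecchi,GZSylow}. We use this condition for all points at once.

\begin{lemma}\label{Lm:Blocks}
Let $\Gamma$ act transitively on a set $\Omega$ with $|\Omega|>1$. Suppose that all orbits of all point groups have length $1$ or $3$. Then $\Omega$ has an invariant partition into $n\in\{3,4\}$ parts such that:
\begin{enumerate}
\item[(i)] every line interchanges two parts and fixes the others pointwise,
\item[(ii)] every point group permutes three parts transitively,
\item[(iii)] if a line $\s$ fixes $\omega\in\Omega$, then $\omega$ has an orbit of length $3$ under some point group containing $\s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\omega\in\Omega$ define a function $c=c_\omega$ from lines to $\F_2$ by $c(\s)=0$ if and only if $\s$ fixes $\omega$. Then $c\ne0$, and the values of $c$ at the three lines of any point add up to $0$. It follows that $c(\tau^\s)=c(\tau)+c(\s)$ if $\s$, $\tau$ have different types. Writing a line of the type of $\s$ as the third line of a point, we get $c(\tau^\s)=c(\tau)$ if the types agree.

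Thus $\s$ sends $c$ to $c+c(\s)e$, where $e$ is the indicator function of the two types different from that of $\s$. The three such indicators and $0$ form a group $E$ of order $4$. If $c\in E$, the orbit of $c$ is $E\setminus\{0\}$. Otherwise $c$ is nonconstant on every type, and its orbit is $c+E$.

Take the fibers of $\omega\mapsto c_\omega$ as the parts. Exactly two functions of $c+E$ have value $1$ at a given line, which gives (i). Exactly three are nonzero on a given point, which gives (ii). Finally, $c$ cannot vanish on two whole types, which gives (iii).
\end{proof}

\begin{lemma}\label{Lm:Orbit}
Let $V$ be a triality module and $S$ a point group. Let $W\ne0$ be a subspace whose distinct images under $S$ have a direct sum. Then there are not six images. If there are three, the line of $S$ that stabilizes $W$ acts trivially on $W$. If there are two, $1+\rho+\rho^2$ annihilates $W$.
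\end{lemma}
\begin{proof}
For $w\in W$, the component of $a_Sw=0$ in $W$ is the sum of $\sgn(s)sw$ over the stabilizer of $W$.
\end{proof}

\begin{lemma}\label{Lm:Weights}
Let $V$ be a triality module over an algebraically closed field, and let $x\in Q(\Gamma)$ have finite order prime to the characteristic. Then every nontrivial weight of $\Theta_x$ on $V$ is trivial on exactly one $m_i$, and $\s_i$ acts trivially on its weight space.
\end{lemma}
\begin{proof}
By Lemma \ref{Lm:Orbit}, a weight $\chi\ne1$ is fixed by some $\s_i$ or by $\rho$. In the first case $\chi(m_i)=1$ by (T2), the other two values differ from $1$, and Lemma \ref{Lm:Orbit} applies to an orbit of length $3$.

In the second case all $\chi(m_i)$ equal a primitive cube root of unity $\zeta$. Then $\chi$ has an orbit of length $2$ under each point group $\langle\s_1,m_3^j\s_3\rangle$. So $1+\zeta^j\s_3\s_1+\zeta^{2j}(\s_3\s_1)^2$ vanishes on the weight space for $j=0,1,2$. Adding these relations gives $3=0$, which is impossible because $\zeta\ne1$.
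\end{proof}

A module is of \emph{wreath type} if $V=V_1\oplus\cdots\oplus V_n$ with $n\in\{3,4\}$, every line interchanges two summands and acts trivially on the others, and every point group permutes three summands transitively.

\begin{proposition}\label{Pr:Wreath}
Let $V$ be a faithful triality module.
\begin{enumerate}
\item[(i)] Suppose that $V$ is a direct sum of at least two subspaces that $\Gamma$ permutes transitively, and that no point group has an orbit of length $2$ on them. Then $V$ is of wreath type.
\item[(ii)] If $V$ is of wreath type, then $Q(V\rtimes\Gamma)$ embeds into a Chein loop.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from Lemmas \ref{Lm:Blocks} and \ref{Lm:Orbit}. For (ii), let $H$ be the affine group of $V_1$. The affine action on $V$ maps $V\rtimes\Gamma$ into $H\wr S_n$. It takes lines to transpositions and points to points, and it is injective on $V\rtimes G$.
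\end{proof}

We use Liebeck's theorem \cite{Liebeck} in the form given in \cite[Lemma 4]{GZSylow}: if a nonabelian finite simple group has a nontrivial triality $S$, then it is $\mathrm P\Omega_8^+(q)$, and $S$ is conjugate to the group of graph automorphisms.

\begin{proposition}\label{Pr:Components}
Let $\Gamma$ be finite and let $N\le G$ be a perfect normal subgroup of $\Gamma$. Suppose that $Z(N)\le Z(\Gamma)$ and that $N/Z(N)$ is a chief factor of $\Gamma$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $N$ is a central product of $N_1,\dots,N_n$ with $n\in\{3,4\}$, every line interchanges two factors and centralizes the others, and every point group permutes three factors transitively,
\item[(b)] $N\cong\mathrm P\Omega_8^+(q)$, and every point group induces a conjugate of the group of graph automorphisms.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $J$ be a component of $N$, let $g\in J$, and let $\s$ be a line in a point group $S$. By (T2), $m=\s^g\s=g\m g^\s$ satisfies $mm^\rho m^{\rho^2}=1$. Consider the $J$-coordinate of this relation modulo $Z(N)$.

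If the $S$-orbit of $J$ has length $6$, the coordinate reads $g=1$. If the length is $2$, it says that $\rho$ is a splitting automorphism of the simple group $J/Z(J)$, contrary to Kegel's nilpotency theorem \cite{Kegel}. If the length is $3$ and $\s$ normalizes $J$, it says that $\s$ centralizes $J/Z(J)$, and hence $J$. So Lemma \ref{Lm:Blocks} gives (a) unless $J=N$.

If $J=N$, apply Liebeck's theorem. The Schur multiplier of $\mathrm P\Omega_8^+(q)$ is trivial or is a four-group on which $\rho$ has no nontrivial fixed element. Thus $Z(N)=1$.
\end{proof}

\begin{corollary}\label{Cr:Nonabelian}
If $\Gamma$ is finite and $N$ is a nonabelian chief factor of $\Gamma$ below $G$, then $Q(\Gamma/C_G(N))$ is classical.
\end{corollary}
\begin{proof}
We may assume that $N$ is a minimal normal subgroup. In case (a), conjugation gives a morphism into $\Aut(N_1)\wr S_n$. In case (b), the conjugates of the graph automorphisms lie in the normal subgroup $\mathrm{PGO}_8^+(q)\rtimes S_3$ of $\Aut(N)$, so conjugation gives a morphism into $\bG$. In both cases the kernel is $C_G(N)$.
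\end{proof}

\section{Irreducible modules of finite triality groups}\label{Sc:Finite}

Throughout this section $K$ is an algebraically closed field of characteristic $p>0$.

A $K\Gamma$-module $V$ is of \emph{tensor type} if $V=W^{\otimes n}$ with $\dim W=2$ and $n\in\{3,4\}$, the lines act as transpositions of $\GL(W)\wr S_n$, and every point group permutes three factors transitively. It is of \emph{adjoint type} if it is a submodule of $\fg$ for some morphism $\Gamma\to\bG$, and $\dim f_\s V\ge6$.

\begin{lemma}\label{Lm:Octonion}
If $V$ is faithful and of tensor or adjoint type, then $Q(V\rtimes\Gamma)$ embeds into $P(K[\ve])$.
\end{lemma}
\begin{proof}
It suffices to realize a module of tensor type inside $\fg$. The four groups $\mathrm{SL}_2$ belonging to $\alpha_0,\alpha_1,\alpha_3,\alpha_4$ commute. The span $U$ of the sixteen root spaces outside them is the module $W^{\otimes4}$. The normalizer of their product in $\bG$ induces $S_4$ on the factors. It is faithful on $U$, because the sixteen roots generate the root lattice.

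A standard graph involution interchanges two factors, centralizes the other two, and fixes the root vector of $\alpha_2$. It therefore acts on $U$ as a transposition, and its conjugates in the normalizer give all transpositions. This settles $n=4$. For $n=3$, identify $V$ with $V\otimes w\le U$, where $0\ne w\in W$.
\end{proof}

\begin{theorem}\label{Th:Finite}
Let $\Gamma$ be a finite triality group with $G\ne1$, and let $V$ be a faithful irreducible triality $K\Gamma$-module. Then $V$ is of wreath, tensor or adjoint type. In particular, $Q(V\rtimes\Gamma)$ is classical.
\end{theorem}

The proof takes up the rest of the section. By (T2) and (T3), $G$ is not central in $\Gamma$. Let $N\le G$ be minimal among the noncentral normal subgroups of $\Gamma$. The group $Z=N\cap Z(\Gamma)$ consists of the scalars in $N$, and $N/Z$ is a chief factor. By minimality, either $N$ is as in case (a) or (b) of Proposition \ref{Pr:Components}, or
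\begin{enumerate}
\item[(c)] $N$ is an $r$-group for a prime $r\ne p$, and $N/Z$ is elementary abelian.
\end{enumerate}

\begin{lemma}\label{Lm:Irreducible}
The loop $Q(N)$ has a nontrivial element of order prime to $p$. If $V$ is not of wreath type, then $N$ is irreducible on $V$.
\end{lemma}
\begin{proof}
Let $\s$ be a line. The $p'$-elements of the form $\s'\s''$ with $\s',\s''\in\s^N$ generate a normal subgroup of $N$, and we claim that it is $[N,\s]$. This is clear in case (c). In case (a) the subgroup contains $g\m g^\s$ for every $p'$-element $g$ of a factor moved by $\s$. In case (b) it is nontrivial, since a Paige loop has elements of orders $2$ and $3$. The claim and the first assertion follow.

Suppose that a point group $S\ni\s$ has an orbit $\{W,W'\}$ on the homogeneous components of $N$ in $V$. So do all $N$-conjugates of $S$, and for each of them $1+\rho+\rho^2$ annihilates $W\oplus W'$. Form $\Theta_x\le N$ from one of the above $p'$-elements and such a point. A nontrivial weight of $\Theta_x$ on $W\oplus W'$ would give three weight spaces permuted cyclically by $\rho$, by Lemma \ref{Lm:Weights}, and this is impossible. Hence $[N,\s]$ is trivial on $W$. But then $W\cong W'$ as $N$-modules, a contradiction.

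By Proposition \ref{Pr:Wreath} we may now assume that $V=V'\otimes V''$, where $N$ is irreducible on $V'$ and trivial on $V''$. Every element of $\Gamma$ acts as a tensor product of two operators. Let $x\in Q(N)$ be a nontrivial $p'$-element. By Lemma \ref{Lm:Weights}, $\s_3$ is trivial on a nonzero weight space $V'_\chi\otimes V''$ of $\Theta_x$. So its second tensor factor is a scalar. The same then holds for all lines, and $\dim V''=1$.
\end{proof}

From now on assume that $N$ is irreducible on $V$. The bound on the dimension in the next lemma was observed for tensor cubes in \cite{GZMult}.

\begin{lemma}\label{Lm:Tensor}
Suppose that $N$ is a central product of nonabelian groups $N_1,\dots,N_n$ on which the lines and point groups act as in {\rm(a)}. Then $V$ is of tensor type.
\end{lemma}
\begin{proof}
We have $V=W_1\otimes\cdots\otimes W_n$, where $N_i$ is irreducible on $W_i$ and $\dim W_i\ge2$. A line interchanges two of the algebras $\End(W_i)$ and centralizes the others. It therefore acts as $c$ times a transposition, where $c=\pm1$ is the same for all lines.

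Identify the three factors moved by $S$ with one space $W$. If $c\ne1$, then $p$ is odd and $a_S$ is the symmetrizer of $W^{\otimes3}$. The symmetrizer is nonzero on $w\otimes w\otimes w'$ for independent $w$, $w'$. So $c=1$ and $a_S$ is the antisymmetrizer, which vanishes only if $\dim W\le2$.
\end{proof}

\begin{lemma}\label{Lm:Defining}
In case {\rm(b)}, if $p$ divides $q$ then $V$ is of adjoint type.
\end{lemma}
\begin{proof}
By Steinberg's theorem \cite{Steinberg}, $V$ is the restriction of an irreducible rational module with $q$-restricted highest weight $\mu\ne0$. Take $S$ to induce the standard graph automorphisms. Then $\mu$ is $S$-invariant, and by Schur's lemma the lines of $S$ act as the standard graph operators up to sign. So $S$ permutes the weight spaces of the algebraic torus, with no orbit of length $6$.

Write weights as $(\nu_1,\nu_3,\nu_4;\nu_2)$ in the basis of fundamental weights. The simple reflections $s_1$, $s_2$, $s_3$, applied in this order, take $(a,a,a;b)$ to $(b,-2a-b,2a+b;a)$. The latter has an orbit of length $6$ if $a>0$ and $b\ge0$. Hence no such $(a,a,a;b)$ is a weight of $V$.

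It follows that $\mu=(0,0,0;p^ec)$ with $p\nmid c$. Since $\mu-p^e\alpha_2=(p^e,p^e,p^e;p^e(c-2))$ is a weight, we have $c=1$. After twisting the morphism $\Gamma\to\bG$ by a field automorphism, $V$ is isomorphic as an $N$-module to the irreducible submodule of $\fg$ that contains the root spaces.

The two actions of a line agree up to a sign. The sign is $+$, by Lemma \ref{Lm:Orbit} applied to the root space of $\alpha_4$. Finally, a graph involution interchanges six pairs of root spaces, so $\dim f_\s V\ge6$.
\end{proof}

\begin{lemma}\label{Lm:Cross}
In case {\rm(b)}, if $p$ does not divide $q$ then $q=2$ and $V$ is of adjoint type.
\end{lemma}
\begin{proof}
\textit{Reduction to $q=2$.} The root subgroups $U_\beta$ with $\beta$ of height at least $3$ generate an abelian $p'$-group that is normalized by the standard $S$. It has a weight $\chi$ on $V$ that is nontrivial on $U_{\alpha_0}$. Let $\{i,j,k\}=\{1,3,4\}$. Conjugation by $U_{\alpha_2+\alpha_k}$ changes the restriction of $\chi$ to $U_{\alpha_2+\alpha_i+\alpha_j}$ arbitrarily. It does not change the restrictions to $U_{\alpha_0}$ and to the other two root subgroups of height $3$. If $q\ge3$, we can make the three restrictions in height $3$ distinct. This gives an orbit of length $6$, so $q=2$.

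The lines of one type now correspond to the $120$ reflections of the Weyl group $W(E_8)$. By (T2) they satisfy the Coxeter relations. The rotation subgroup of $W(E_8)$ is perfect and $C_G(N)$ consists of scalars, so this subgroup maps onto $N$. Hence the lines of one type generate $W(E_8)/\{\pm1\}$, and $\Gamma=N\rtimes S$.

\textit{No nonzero vector is negated by three commuting lines of one type.} Let $v\ne0$, and let $\Sigma$ be the set of lines of this type that negate $v$. It corresponds to a root subsystem of $E_8$. Suppose that $\s,x,y\in\Sigma$ are distinct and commute. For any point with $\s_3=\s$, the elements $x$, $y$ generate a four-group $\{\s,x,y,z\}$ in the loop.

Since $x\s$ fixes $v$ and $\s$ negates $v$, Lemma \ref{Lm:Weights} shows that $\Theta_x$ fixes $v$. So does $\Theta_y$, and hence $\Theta_z$. Thus $z\in\Sigma$. Also, $\s xyz$ centralizes $\s_1$ and $\s_2$, because the three nontrivial translations of a four-group have trivial product.

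The roots orthogonal to those of $\s$, $x$, $y$ form a system $A_1+D_4$, and it contains the root of $z$. If $z$ belonged to $A_1$ for every choice of the point, then $\s xyz\ne1$ would be central in $\Gamma$. So some choice gives $z$ in $D_4$. Conjugating the point by $W(D_4)$, we obtain every line of $D_4$ as $z$.

Therefore $\Sigma$ contains, with any three orthogonal roots, the system $D_4$ orthogonal to them. In particular $\Sigma$ contains $D_4+D_4$, so it is $D_4+D_4$, $D_8$ or $E_8$. The first two systems contain $e_1-e_2$, $e_3-e_4$, $e_5-e_6$, but no $D_4$ orthogonal to these roots. Hence $\Sigma=E_8$ and $N$ fixes $v$, a contradiction.

\textit{The module $V$ is determined by $M=f_\s V$.} Let $\mathcal A$ be the quotient of $K\Gamma$ by the ideal generated by all $a_S$, and let $e=f_\s/2$. For $\gamma\in\Gamma$ let $\s'=\gamma\s\gamma\m$. If $\s$ and $\s'$ determine a point with third line $\tau$, then $f_\s\gamma f_\s=\tau\gamma f_\s$ in $\mathcal A$ by \eqref{Eq:Alt}, and $\tau\gamma$ centralizes $\s$. Otherwise take a point $(\tau,\tau',\s')$. Then $\gamma f_\s=(\tau\gamma+\tau'\gamma)f_\s$, which reduces to the previous case. So $e\mathcal Ae$ is spanned by $C_\Gamma(\s)e$. Consequently $M=eV$ is an irreducible $C_\Gamma(\s)$-module, and it determines the irreducible $\mathcal A$-module $V$.

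\textit{Identification.} The group $C_\Gamma(\s)$ is $W(E_7)$, with central element $\s$. Its reflections are therefore nontrivial on $M$. We have shown that $f_xf_y=0$ on $M$ for distinct commuting reflections $x$, $y$ of $W(E_7)$.

Two noncommuting reflections $x$, $y$ lie in a reflection subgroup $S_4$. For odd $p$ we have $KS_4=KS_3\times M_3(K)\times M_3(K)$. The quotient by the ideal generated by $f_{(12)}f_{(34)}$ is $K\times M_3(K)$, corresponding to the trivial and the natural module. Hence $f_xf_yf_x=f_x$ on $M$.

Let $f_1,\dots,f_7$ belong to the simple reflections. Choose $0\ne v_1\in f_1M$, and define $v_j=-f_jv_i$ successively along the edges of the Dynkin diagram. Then $f_iv_j=c_{ij}v_i$, where $(c_{ij})$ is the Cartan matrix. So $M$ is the $7$-dimensional reflection module, which is irreducible for odd $p$.

Thus $\Gamma$ has only one irreducible triality $K\Gamma$-module on which $N$ is nontrivial. The integral octonions \cite{Coxeter} give an embedding $\Gamma\le\bG$. The group $N$ has no nonzero fixed vector in $\fg=\bigwedge^2K^8$, since $K^8$ is irreducible and orthogonal for the rotation subgroup of $W(E_8)$. Any irreducible submodule of $\fg$ is therefore isomorphic to $V$.
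\end{proof}

It remains to treat case (c). Here $Z=Z(N)$, and commutation makes $\ov N=N/Z$ a symplectic space over $\F_r$ on which $\Gamma$ acts irreducibly.

\begin{lemma}\label{Lm:Two}
In case {\rm(c)}, $r=2$ and $\dim f_\s\ov N=2$.
\end{lemma}
\begin{proof}
Let $x\in Q(N)$ be nontrivial and let $\Theta=\Theta_x$. The element $m_3^r$ is central, hence trivial. By Lemma \ref{Lm:Weights}, $|\Theta|=r^2$ and $\Theta$ has at most $3(r-1)+1$ weights on $V$. If $\Theta\cap Z=1$, all $r^2$ characters of $\Theta$ are weights, so $r=2$. If $\Theta\cap Z\ne1$, then $r=3$ by (T2), and $\rho$ centralizes $\Theta Z/Z$.

Suppose that $r=3$. The images of the elements $x\s_3$, $x\in Q(N)$, fill the space $f_{\s_3}\ov N$, so $\rho$ centralizes this space. It is nondegenerate, and so has dimension at least $2$. The homomorphism $mZ\mapsto[m,\rho]$ from this space to the cyclic group $Z$ then has a nontrivial kernel. So $m_1=m_2=m_3\ne1$ for some $x$, contrary to $|\Theta_x|=9$.

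Thus $r=2$, and the image $\ov\Theta$ is an isotropic plane. For $n\in C_N(\Theta)$, the commutator $[n,\s_i]$ is trivial on a weight space of $\Theta$, by Lemma \ref{Lm:Weights}. Since commutators in $N$ are scalars, $[n,\s_i]$ centralizes $C_N(\Theta)$ and hence lies in $\Theta Z$. So $S$ is trivial on $\ov\Theta^\perp/\ov\Theta$. Both $\ov\Theta$ and $\ov N/\ov\Theta^\perp$ are the projective irreducible $\F_2S$-module of dimension $2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Finite}]
Only case (c) with $r=2$ is left. In particular, the theorem is already proved for $p=2$. In that characteristic our proof yields tensor type only in case (a), where the loop has an element of prime order at least $5$.

Let $\ov\Gamma=\Gamma/C_G(\ov N)$. As $\dim\ov N\ge4$, $G$ is nontrivial on $\ov N$. Over $\ov\F_2$, the module $\ov N$ is the direct sum of the $d$ Galois conjugates of a faithful irreducible triality module $U$ for $\ov\Gamma$, and $\dim f_\s U=2/d$.

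Let $w\in Q(\ov\Gamma)$ be any nontrivial element of odd order; one exists by Lemma \ref{Lm:Irreducible}. Form $m_1$, $m_2$, $m_3$ from $w$. By Lemma \ref{Lm:Weights},
\begin{displaymath}
\ov N=C_{\ov N}(\Theta_w)\perp\ov N_1\perp\ov N_2\perp\ov N_3,\qquad\text{where }\ov N_i=[C_{\ov N}(m_i),\Theta_w].
\end{displaymath}
Since $\s_3$ interchanges $\ov N_1$ and $\ov N_2$, Lemma \ref{Lm:Two} gives $\dim\ov N_i=2$. So $w$ has order $3$. By the first paragraph, $U$ is of wreath type, with summands $U_1,\dots,U_n$ of dimension $2/d$.

Number the summands so that $S$ permutes $U_1$, $U_2$, $U_3$ and $\s_i$ fixes $U_i$. Since $w$ has odd order, $w$ and $\s_3$ interchange the same two summands. So $\Theta_w$ preserves every summand, $m_i$ is trivial on $U_i$, and $\Theta_w$ is trivial on $U_4$ if $n=4$. Comparing dimensions, we see that $\ov\F_2\otimes\ov N_i$ is the sum of the Galois conjugates of $U_i$. Hence $\ov N_1$ has exactly $n$ images $\ov N_1,\dots,\ov N_n$ under $\Gamma$, and $\ov N$ is their orthogonal sum. Every line interchanges two of them and is trivial on the others.

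The preimages $N_i$ are nonabelian, and $N$ is their central product. By Lemma \ref{Lm:Tensor}, it remains to show that a line centralizes every factor that it normalizes. We may assume that the line is $\s_3$, the factor is $N_3$, and $S$ permutes $N_1$, $N_2$, $N_3$. Let $g\in N_3\setminus Z$, let $h\in N_1$ be an $S$-conjugate of $g$, and let $x=\s_3^h$. The element $g$ commutes with all its $S$-conjugates, and hence with $\Theta_x\ne1$. So $g$ preserves a weight space of $\Theta_x$ on which $\s_3$ is trivial. The scalar $[g,\s_3]$ is therefore $1$.
\end{proof}

\section{A Lie algebra attached to a triality module}\label{Sc:Lie}

In this section $\Gamma$ is arbitrary. The elements $g-g\m$ of any group algebra span a Lie algebra, an observation attributed to Plesken in \cite{CT}. We show that those with $g$ a product of two lines of one type generate a Lie algebra with triality.

The calculation will be done in a wreath product. Let $F$ be the free group on $r$ and $s$, and let $\Gamma_F\le F\wr S_3$ be generated by the transpositions. Its subgroup $G_F$ consists of all $(a,b,c)$ with $abc\in F'$. The next lemma is closely related to Dison's presentation of $G_F$ \cite{Dison}.

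\begin{lemma}\label{Lm:Free}
For $x,y\in Q(\Gamma)$ there is a morphism $\Gamma_F\to\Gamma$ that preserves the chosen points and takes $(r;1,2)$, $(s;1,2)$ to $x$, $y$.
\end{lemma}
\begin{proof}
The diagonal copy of $S$ and the two given pairs of lines generate a triality group $\tilde\Gamma\le\Gamma_F\times\Gamma$. Its loop has two generators, so it is a group, and it maps isomorphically onto $F$. Thus $\tilde\Gamma\to\Gamma_F$ is bijective on lines and has a central kernel $Z$. We must show that $Z=1$.

Let $g_{ij}\in\tilde G$ be the product of the lines above $(g;i,j)$ and $(1;i,j)$. Let $B$ be the preimage of $1\times1\times F'$. It centralizes the lines above all $(g;1,2)$, and hence all $g_{12}$. The images $(g,g\m,1)$ of these elements generate the kernel of the third projection $G_F\to F$. So $\tilde G$ acts on $B$ through $F$.

The element $k=[r_{31},s_{32}]\in B$ lies above $(1,1,[r,s])$. The conjugates of $[r,s]$ by the elements $r^is^j$ form a free basis of $F'$. The corresponding conjugates of $k$ therefore generate a subgroup $C_3$ that maps isomorphically onto $F'$. Every element of $F$ has the form $r^is^jw$ with $w\in F'$, and $w$ acts on $B$ as an element of $C_3$ does. So $C_3$ is the normal closure of $k$ in $\tilde G$.

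The product $C$ of the three $S$-conjugates of $C_3$ is normal in $\tilde\Gamma$ and maps isomorphically onto $(F')^3$. Modulo $C$, $r_{ij}$ commutes with $s_{il}$ whenever $\{i,j,l\}=\{1,2,3\}$, so $\Theta_r$ centralizes $\Theta_s$. Hence $\tilde G/C$ is an abelian group with four generators. It maps onto $G_F/(F')^3\cong\mathbb Z^4$. So $Z\le C$, and $Z=1$.
\end{proof}

Let now $V$ be a triality module over a field of characteristic other than $2$ and $3$. Let $\mathcal L$ be the space of all $\xi\in\End(V)$ such that
\begin{equation}\label{Eq:LieTriality}
\sum_{t\in S}\sgn(t)\,t\xi t\m=0
\end{equation}
for every point group $S$. It is invariant under $\Gamma$. For a given point put $f=f_{\s_3}$ and
\begin{displaymath}
\Phi(\xi)=f(\xi\s_1-\s_1\xi)f.
\end{displaymath}
As an $S$-module, $V$ is a trivial module plus $E\otimes M$, where $E$ is irreducible of dimension $2$. The sign component of $\End(V)$ is $(\rho-\rho\m)\otimes\End(M)$. A calculation in $\End(E)$ shows that $\Phi$ is injective on this component and vanishes on the other isotypic components. So \eqref{Eq:LieTriality} is equivalent to $\Phi(\xi)=0$.

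From here on, brackets denote Lie brackets.

\begin{proposition}\label{Pr:Difference}
If $\s$, $\s'$ are lines of the same type, then $\s\s'-\s'\s\in\mathcal L$.
\end{proposition}
\begin{proof}
Fix a point, ordered so that $\s_3$ has the type of $\s$. By Lemma \ref{Lm:Free} we may assume that $\Gamma=\Gamma_F$, $\s=(r;1,2)$ and $\s'=(s\m;1,2)$. The set of lines is normal in $F\wr S_3$, so the module induced from $V$ to $F\wr S_3$ is again a triality module. We may therefore assume that $F\wr S_3$ acts on $V$.

Write $g_i$ for $g\in F$ in position $i$. Then $\alpha(g)=g_3$ and $\delta(g)=g_1g_2$ are commuting representations of $F$ on $fV$. Apply the maps $\xi\mapsto\xi g_3-g_1\xi$ and $\xi\mapsto\xi g_3-g_2\xi$ to $a_S=0$. Only the permutations fixing $3$ survive, and we get $(g_3-g_1)(g_3-g_2)f=0$. So $g_1+g_2=\alpha(g)+\delta(g)\alpha(g)\m$ on $fV$. The left side commutes with every $\alpha(h)$, whence
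\begin{equation}\label{Eq:CH}
\delta(g)[\alpha(g)\m,\alpha(h)]=-[\alpha(g),\alpha(h)].
\end{equation}
Equivalently, $\delta(g)[\alpha(g),\alpha(h)]=\alpha(g)[\alpha(g),\alpha(h)]\alpha(g)$.

Let $c=[\alpha(r),\alpha(s)]$. The last identity for the pairs $(r,s)$ and $(s,r)$ gives $\delta(sr)c=\alpha(rs)c\,\alpha(sr)$. For the pair $(rs,s)$, whose bracket is $c\,\alpha(s)$, it gives $\delta(rs)c=\alpha(rs)c\,\alpha(sr)$. So $\delta(rs)$ and $\delta(sr)$ agree on the ideal generated by $c$ in the algebra spanned by $\alpha(F)$. This ideal contains every $[\alpha(g),\alpha(h)]$.

We have $f\s_1f=f$ by \eqref{Eq:Alt}, where $\s_1=(2\,3)$. Also $g_1h_2=g_1g_2(g\m h)_2=(hg\m)_2g_1g_2$. Together with \eqref{Eq:CH}, this yields
\begin{displaymath}
\Phi(g_1h_2)=\delta(g)\big(\alpha(g\m h)-\alpha(hg\m)\big)f=-[\alpha(g),\alpha(h)]f.
\end{displaymath}
Using this for $g\m$, $h\m$ and applying \eqref{Eq:CH} twice, we get
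\begin{displaymath}
\Phi(g_1\m h_2\m)=-\delta(hg)\m[\alpha(g),\alpha(h)]f.
\end{displaymath}
Finally, $\s\s'=g_1h_2$ with $g=rs$ and $h=(sr)\m$. For this pair $\delta(hg)$ fixes the bracket, so $\Phi(\s\s'-\s'\s)=0$.
\end{proof}

\begin{corollary}\label{Cr:Lie}
The Lie algebra generated by the operators $\s\s'-\s'\s$, where $\s$ and $\s'$ are lines of the same type, is contained in $\mathcal L$.
\end{corollary}
\begin{proof}
For $\xi\in\mathcal L$ and a line $\s$, let $\s_\xi=(1+\ve\xi)\s(1-\ve\xi)$, an operator on $V[\ve]$. Let $\tau$ be a line of another type and let $\eta\in\mathcal L$. The condition $\Phi(\eta-\xi)=0$ says that
\begin{displaymath}
(1-\s_\xi)(1-\tau_\eta)(1-\s_\xi)=1-\s_\xi.
\end{displaymath}
This relation and its counterpart with the two operators interchanged give $(\s_\xi\tau_\eta)^3=1$. So the pairs $(\s_\xi,\pi(\s))$ are the lines of a triality group in $\GL(V[\ve])\times S_3$, and $V[\ve]$ is a triality module for it.

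Let $\ell=\s\s'-\s'\s$. Proposition \ref{Pr:Difference}, applied to $\s_\xi$ and $\s'_\xi$, shows that $\ell+\ve[\xi,\ell]$ satisfies \eqref{Eq:LieTriality} for all point groups of $\Gamma$. Hence $[\mathcal L,\ell]\subseteq\mathcal L$, and the claim follows.
\end{proof}

\section{Irreducible modules of infinite triality groups}\label{Sc:Infinite}

A module $M$ over a Malcev algebra $\fm$ is a \emph{Lie module} if $(ab)v+(bv)a+(va)b=0$ for all $a,b\in\fm$ and $v\in M$. We need the following result, in which no restriction on dimension is assumed.

\begin{theorem}[Elduque and Shestakov \cite{ES}]\label{Th:ES}
Let $M$ be an irreducible non-Lie module over a Malcev algebra $\fm$ of characteristic other than $2$ and $3$. Let $\mathfrak a$ be the largest ideal that annihilates $M$. Then $\fm/\mathfrak a$ is simple of dimension $3$ or $7$ over its centroid, and $M$ is finite-dimensional over that centroid.
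\end{theorem}

\begin{proposition}\label{Pr:Dichotomy}
Suppose that $G\ne1$ and that $Q(\Gamma)$ has no quotient of order $2$. Let $K$ be an uncountable algebraically closed field of characteristic other than $2$ and $3$, with $|K|>|\Gamma|$. Then every faithful irreducible triality $K\Gamma$-module $V$ is of wreath type or finite-dimensional.
\end{proposition}
\begin{proof}
Fix a point. Let $L\le\End(V)$ be the Lie algebra generated by the operators $\ell(m)=m-m\m$, where $m$ runs over the elements $m_i$ of (T2) for all $x\in Q(\Gamma)$. We have
\begin{displaymath}
m^2=1+\tfrac12\big(\ell(m)^2+\ell(m^2)\big).
\end{displaymath}
By Lemma \ref{Lm:Squares} and (T3), the unital associative algebra generated by $L$ thus contains $G$. So $V$ has no proper nonzero subspace invariant under both $L$ and $S$. In particular, no nonzero vector is annihilated by $L$.

By Corollary \ref{Cr:Lie}, $a_S$ annihilates the Lie algebra $\tilde L=L\ltimes V$. Let $\tilde L_j=L_j\oplus V_j$ be the eigenspace of $\rho$ for $\zeta^j$, where $\zeta$ is a primitive cube root of unity. Then $S$ is trivial on $\tilde L_0$, and $\s_3$ gives a bijection $a\mapsto\bar a$ from $\tilde L_1$ to $\tilde L_2$.

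With the product $ab=[\bar a,\bar b]$, the space $\tilde L_1$ is a Malcev algebra. Indeed, up to a scalar, $a\mapsto a-\bar a$ identifies it with the Malcev algebra of the Lie algebra with triality $\tilde L$, cf.~\cite{Grishkov} or \cite[Lemma 3.2]{GSZ}. Put $D(a,b)=[a,\bar b]=[\bar a,b]$. The Jacobi identity gives $(ab)c=-[D(b,c),a]-[D(c,a),b]$, and hence
\begin{equation}\label{Eq:D}
2[D(a,b),c]=(ab)c-(bc)a-(ca)b.
\end{equation}

Thus $M=V_1$ is a module over the Malcev algebra $\fm=L_1$. Each generator of $L$ is negated by a line of $S$, so $L$ is generated by $L_1+L_2$. If $M'$ is a submodule of $M$, then $M'+\ov{M'}+D(\fm,M')$ is invariant under $L$ and $S$, by \eqref{Eq:D}. Hence $M$ has no proper nonzero submodule, and $V_0=D(\fm,M)$.

An element of $V_0$ that commutes with $\fm$ is annihilated by $L$, so it is zero. If $\fm M=0$, this and \eqref{Eq:D} would give $V_0=0$ and $LV=0$. So $\fm M=M$, and $M$ is irreducible.

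Suppose that $M$ is not a Lie module. The centroid in Theorem \ref{Th:ES} is a field extension of $K$ of dimension less than $|K|$, so it equals $K$. Thus $M$ and $\fm/\mathfrak a$ are finite-dimensional. By \eqref{Eq:D} we have $D(\mathfrak a,M)=0$, so $V$ is finite-dimensional.

Suppose that $M$ is a Lie module. Then \eqref{Eq:D} gives $[D(a,v),b]=(av)b$. So there is a linear bijection $v\mapsto v^0$ from $M$ to $V_0$ with $(av)^0=D(a,v)$. For $a\in\fm$ and $v\in M$ we now have
\begin{alignat*}{3}
[a,v^0]&=av,\qquad&[a,v]&=\ov{av},\qquad&[a,\bar v]&=(av)^0,\\
[\bar a,v^0]&=\ov{av},&[\bar a,v]&=(av)^0,\qquad&[\bar a,\bar v]&=av.
\end{alignat*}
The operator $z:v^0\mapsto v\mapsto\bar v\mapsto v^0$ therefore commutes with $L$, and hence with $G$. It has order $3$, it is inverted by $\s_3$, and $\rho z\rho\m=\zeta z$. So $\Gamma$ permutes the three eigenspaces of $z$ transitively through $\pi$. By Proposition \ref{Pr:Wreath}, $V$ is of wreath type.
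\end{proof}

Finite-dimensional modules reduce to finite ones by Malcev's specialization argument.

\begin{proposition}\label{Pr:Specialize}
Let $V$ be a finite-dimensional faithful irreducible triality module for $\Gamma$ over an algebraically closed field $K$ of any characteristic. Then $Q(V\rtimes\Gamma)$ is classical.
\end{proposition}
\begin{proof}
Classical loops are closed under subloops and ultraproducts. So it suffices to show that every finite subset $Y$ lies in a subloop that has a homomorphism to a classical loop injective on $Y$.

Let $n=\dim V$. Choose a finitely generated subloop $B\le Q(\Gamma)$ and a finitely generated subring $R\le K$ such that $\Gamma_B$ acts on $R^n$, spans $M_n(R)$, and satisfies $Y\subseteq Q(R^n\rtimes\Gamma_B)$. The elements of $Y$ are distinct affine maps. Since $R$ is a finitely generated domain, they stay distinct modulo some maximal ideal $I$, and $R/I$ is finite.

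The image of $\Gamma_B$ in $\GL_n(R/I)\times S_3$ is a finite triality group, and $(R/I)^n$ is a faithful absolutely irreducible triality module for it. By Theorem \ref{Th:Finite}, the loop of their semidirect product is classical.
\end{proof}

\section{The structure of Moufang loops}

We can now prove the main results.

\begin{theorem}\label{Th:Primitive}
Let $Q$ be a primitive Moufang loop with a nontrivial normal subloop $X$ that induces an abelian congruence.
\begin{enumerate}
\item[(i)] If $Q$ is finite, then $Q$ embeds into $M(H,2)$ for a finite group $H$, or into $P(\F_q[\ve])$ for some $q$.
\item[(ii)] If $Q$ has no quotient of order $2$ and $X$ has no elements of order $2$ or $3$, then $Q$ is a group or embeds into $P(K[\ve])$ for a field $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{Lm:Abelian} and \ref{Lm:Split}, $Q=Q(V\rtimes\Gamma_B)$, where $V=N(X)$ is a faithful irreducible triality module and $B\cong Q/X$. If $B$ is trivial, then $Q$ is an abelian group. Otherwise extend scalars as in Section \ref{Sc:Background}.

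For (i), take $K=\ov\F_p$ and apply Theorem \ref{Th:Finite}. The field $K$ and the affine groups over $K$ are locally finite, so the target loop can be chosen finite.

For (ii), the characteristic of $V$ is not $2$ or $3$, by (T2). Take $K$ sufficiently large and apply Propositions \ref{Pr:Dichotomy}, \ref{Pr:Wreath} and \ref{Pr:Specialize}. A subloop of $M(H,2)$ with no quotient of order $2$ lies in $H$.
\end{proof}

\begin{theorem}[Finite Moufang loops]\label{Th:Structure}
Every finite Moufang loop $Q$ has a normal subloop $F$ such that:
\begin{enumerate}
\item[(i)] $F$ is centrally nilpotent and lies in every maximal subloop of $Q$,
\item[(ii)] $Q/F$ embeds into a direct product of finitely many loops of the form $M(H,2)$, with $H$ a finite group, or $P(\F_q[\ve])$.
\end{enumerate}
\end{theorem}
\begin{proof}
All embeddings below use only locally finite groups and fields, so their targets can be chosen finite.

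We first show that a finite primitive Moufang loop embeds into a product as in (ii). Write it as $Q(\Gamma)$ with $Z(\Gamma)=1$, and consider the minimal normal subgroups $N$ of $\Gamma$ inside $G$. If one of them is abelian, apply Lemma \ref{Lm:Split} and Theorem \ref{Th:Finite}. Otherwise the groups $C_G(N)$ have trivial intersection, and Corollary \ref{Cr:Nonabelian} applies.

Now let $Q=Q(\Gamma)$ be arbitrary, with $\Gamma$ finite. Each maximal subloop contains a largest normal subloop of $Q$, whose quotient is primitive. Let $F_1$ be the intersection of these normal subloops. Then $Q/F_1$ satisfies (ii).

Let $J$ be the Fitting subgroup of $G$, and let $F_2=Q(J)$. The group $J$ is the intersection of the centralizers $C_G(N)$ of the chief factors $N$ of $\Gamma$ below $G$. Every $Q(\Gamma/C_G(N))$ is classical, by Theorem \ref{Th:Finite} or Corollary \ref{Cr:Nonabelian}. So $Q/F_2$ satisfies (ii). The group $\Mlt(F_2)$ is a quotient of $\langle\Theta_x:x\in F_2\rangle\le J$, so it is nilpotent. By a theorem of Bruck \cite{Bruck}, $F_2$ is centrally nilpotent. Take $F=F_1\cap F_2$.
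\end{proof}

\begin{theorem}[Simple Moufang loops with a module]\label{Th:Simple}
Let $Q$ be a nonassociative simple Moufang loop of any cardinality. Suppose that $Q\cong E/X$, where $E$ is a Moufang loop and $X$ is a noncentral minimal normal subloop that induces an abelian congruence and has no elements of order $2$ or $3$. Then $Q$ embeds into the Paige loop $P(K)$ over an algebraically closed field $K$.
\end{theorem}
\begin{proof}
Write $E=Q(\Gamma)$ with $Z(\Gamma)=1$. By Lemma \ref{Lm:Abelian}, $V=N(X)$ is abelian. A nonzero submodule $W$ of $V$ has $Q(W)=X$, so $W=V$. Thus $V$ is irreducible, and its characteristic is not $2$ or $3$.

Let $\ov\Gamma=\Gamma/C_G(V)$. Its loop is a quotient of $Q$. If it were trivial, then $G$ would centralize $V$. The translations by elements of $X$ would then be central in $\Mlt(E)$, and $X$ would be central. Hence $Q(\ov\Gamma)\cong Q$.

After extending scalars, Propositions \ref{Pr:Dichotomy}, \ref{Pr:Wreath} and \ref{Pr:Specialize} show that $Q(V\rtimes\ov\Gamma)$ is classical. So is its subloop $Q$. A nonassociative simple loop does not embed into a Chein loop, so $Q\le P(K[\ve])$, where we may take $K$ algebraically closed. The kernel of $P(K[\ve])\to P(K)$ is an abelian group, and it therefore meets $Q$ trivially.
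\end{proof}

\end{document}
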